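\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\X}{\mathbb X}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\W}{\mathcal W}
\newcommand{\sP}{\mathsf P}
\newcommand{\sD}{\mathsf D}
\newcommand{\td}{\mathrm d}
\newcommand{\te}{\mathrm e}
\newcommand{\e}{\varepsilon}
\newcommand{\br}[1]{[\![#1]\!]}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Optimal rates of convergence of BS$\Delta$Es]{Optimal rates of convergence of BS$\Delta$Es to BSDEs with (in)finite activity jumps and general driver}
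\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Backward stochastic difference equations (BS$\Delta$Es) driven by random walks are known to converge to BSDEs driven by a square-integrable L\'evy process $L$ when the driver is a general Lipschitz functional. We determine the rate. If the terminal condition is a Lipschitz function of finitely many values of $L$, an explicit tree with time-step $\Delta$ has a Wasserstein error of order $\E|L_\Delta|$, uniformly in time. This is optimal for every $L$, and is $O(\Delta^{1/\beta})$ for pure jump processes with activity index $\beta\in(1,2)$. For Lipschitz functionals of the whole sampled path this rate fails: for $2/3\le\beta\le2$ the optimal worst-case order is $\Delta^{1/4+1/(2\beta)}$, up to a logarithmic factor. We also show that requiring the walk to stand still with positive probability, as in the original convergence theorem, can halve the exponent.
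\end{abstract}

\maketitle

\section{Introduction}
A tree method for a backward stochastic differential equation (BSDE) replaces the driving noise by a random walk and solves the resulting backward recursion. Madan, Pistorius \& Stadje~(2016), henceforth MPS, proved that such methods converge when the noise has infinitely many jumps and the driver depends on the entire jump integrand. Their theorem gives no error bound. In this paper we bound the error for general random walks and identify the best exponents that a random walk can achieve.

\subsection*{Setting}
Fix $T>0$. Let $W$ be a $d_1$-dimensional Wiener process, and let $X$ be an independent $d_2$-dimensional square-integrable pure jump L\'evy martingale, with L\'evy measure $\nu$ and compensated jump measure $\tilde N$. Put $L=(W,X)$ and $d=d_1+d_2$. Either component may be absent, but $L\ne0$. For $k=(z,\tilde z)$ in the Hilbert space $\HH=\R^{d_1}\times L^2(\nu)$ we write
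$$I_t(k)=z\cdot W_t+\int_{(0,t]\times\R^{d_2}}\tilde z(x)\tilde N(\td s\times\td x).$$
In the filtration of $L$ we consider the BSDE
\begin{equation}\label{bsde}
Y_t=F+\int_t^Tf(s,Y_s,Z_s)\td s-\int_{(t,T]}Z_s\,\td I_s,\qquad t\in[0,T],
\end{equation}
in which the $\HH$-valued process $Z$ collects the Wiener and the jump integrands. The driver $f:[0,T]\times\R\times\HH\to\R$ is Borel and satisfies
$$|f(t,0,0)|\le K,\qquad |f(t,y,k)-f(t,y',k')|\le K(|y-y'|+|k-k'|).$$
For $F\in L^2$ there is a unique square-integrable solution (Tang \& Li~(1994)). It obeys the usual a priori estimate: $\E\sup_t|Y_t-Y'_t|^2+\E\int_0^T|Z_t-Z'_t|^2\td t\le C\,\E|F-F'|^2$.

Our rates are expressed through the mean size of an increment over one time-step $\Delta=T/N$,
$$\e=\E|L_\Delta|,$$
and through an activity index $\beta\in(0,2]$, by which we mean a number such that
\begin{equation}\label{B}
V(r):=d_1+\int(|x|\wedge r)^2\nu(\td x)\le Cr^{2-\beta},\qquad 0<r\le1.
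\end{equation}
Condition \eqref{B} always holds with $\beta=2$. If $d_1=0$, it holds for every $\beta$ above the Blumenthal--Getoor index, and at that index for tempered stable processes.

\subsection*{Related literature}
In the Wiener case the convergence of random walk schemes is due to Briand {\em et al.}~(2001, 2002). Papapantoleon {\em et al.}~(2023) extended this line of work, and that of MPS, to general square-integrable martingales, again without rates. Briand {\em et al.}~(2021) obtained the Wasserstein rate $\sqrt\Delta$ for the one-dimensional Bernoulli walk and Markovian Lipschitz data; see Tanaka~(2026) for smooth data.

With jumps, Bouchard \& Elie~(2008) proved the mean-square rate $\sqrt\Delta$ for the Euler scheme with finite activity, and Geiss \& Steinicke~(2016) studied the underlying path regularity for L\'evy noise. In these two papers the driver depends on $\tilde z$ through one integral. For such drivers Aazizi~(2011) replaced the jumps smaller than $a$ by a Wiener process, at a cost of order $a^{1-\beta/2}$. Liu {\em et al.}~(2024) obtained the same order for general drivers when these jumps are deleted, and showed that it is optimal for that approximation. The exponent $1-\beta/2$ vanishes as $\beta\to2$, whereas in our weak schemes the small jumps cost $O(a)$ for all $\beta$. We know of no published rate for random walk schemes with infinite activity and a general driver.

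For $f=0$ the problem is one of approximating the noise itself; see Koml\'os {\em et al.}~(1975), Rio~(2009), Fournier~(2011) and Dereich~(2011).

\subsection*{Contributions}
We assign to a random walk a resolution $h$, defined in terms of a single step, together with an explicit discretisation of the driver. All the sequences of walks admitted by MPS have $h\to0$, and simple trees have $h\le C\e$. We prove the following.
\begin{enumerate}
\item If $F$ is a Lipschitz function of finitely many values of $L$, the error is $O(h+\e)$ uniformly in time. The order $\e$ is optimal for every $L$.
\item If $F$ is a function of the whole sampled path, Lipschitz in the maximum norm, and $2/3\le\beta\le2$, the error is
$$O(h\log^4N+\Delta^\gamma\log^3N),\qquad \gamma=\frac14+\frac1{2\beta}.$$
No choice of the walk improves the exponent $\gamma$ over the class \eqref{B}. In particular, the rate $\e$ does not extend to path-dependent data.
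\item MPS require the jump part of the walk to stand still with a probability bounded away from zero. We do not use this zero-jump condition, and show that for $1<\beta<2$ it can turn the rate $\Delta^{1/\beta}$ of (1) into $\Delta^{1/(2\beta)}$.
\end{enumerate}
No smoothness, non-degeneracy or comparison principle is assumed. We do not determine the optimal power of the logarithm in (2).

The proof of (1) compares mild formulations, as Briand {\em et al.}~(2021) do in the Wiener case. Its main ingredient is a central limit estimate that is uniform over all covariances of the small jumps. For (2) we mollify the equation on path space, interpolate between the two step distributions, and integrate by parts on dyadic time-scales.

\subsection*{Contents}
Section~\ref{s2} introduces the walks and proves the linear estimates. Section~\ref{s3} formulates the BS$\Delta$Es and shows their stability. The error bounds are in Section~\ref{s4}, and the optimal tree and the lower bounds are in Section~\ref{s5}. Two proofs are placed in the appendices.

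\section{Preliminaries}\label{s2}
Let $\pi=\{t_i=i\Delta:0\le i\le N\}$ and $S_t=\sum_{0<t_i\le t}\xi_i$, where the $\xi_i$ are independent copies of a centred square-integrable vector $\xi$ in $\R^d$. We write $\|\cdot\|_2$ for the norm of $L^2(\P)$, $\sd(\eta)=\|\eta-\E\eta\|_2$, and $\W$ for the $L^1$-Wasserstein distance. Constants $c,C>0$ depend only on $T$, $K$, the law of $L$ and, where these occur, $\beta$ and the number $m$ of dates. Throughout, $N$ exceeds a constant of this kind.

\subsection{Random walk approximation}
For a level $a>0$ split the increment as $L_\Delta=J+\zeta^0$, where $J$ is the compensated sum of the jumps larger than $a$. Let $\sigma$ be the symmetric square root of the covariance matrix of $\zeta^0$, and $\sigma^+$ its pseudo-inverse.

\begin{definition}\label{close}
Let $0<h\le1$. The walk is {\em $h$-close} to $L$ if, for some $a>0$, its step can be realised on an extension of the probability space as
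$$\xi=J+\zeta^1+\rho,\qquad \E|\rho|^2\le h^2\Delta,$$
where $\zeta^1$ is centred, independent of $L$ and has covariance $\sigma^2$, and where $U^\alpha=\sigma^+\zeta^\alpha$ satisfies
\begin{equation}\label{mom}
\E\big[(1+|U^\alpha|^2)\te^{|\zeta^\alpha|/h}\big]\le2(d+1),\qquad\alpha=0,1.
\end{equation}
\end{definition}

Matching the covariance of the small jumps follows Asmussen \& Rosi\'nski~(2001), and \eqref{mom} is a condition of the type used by Sakhanenko~(1984). Note that $\zeta^\alpha=\sigma U^\alpha$, that the covariance of $U^\alpha$ is an orthogonal projection, and that $|\sigma|\le Ch$. If the left side of \eqref{mom} is merely bounded by $C$, then by convexity \eqref{mom} holds with $C'h$ in place of $h$.

\begin{lemma}\label{scale}
{\rm(i)} If $\Delta V(a)\le Ca^2$, then $\zeta^0$ satisfies \eqref{mom} with $h=C'a$.

{\rm(ii)} We have $c\Delta\le\e\le C\sqrt\Delta$ and $\Delta V(\e)\le C\e^2$. Under \eqref{B}, $\e$ is $O(\Delta^{1/\beta})$ if $\beta>1$, $O(\Delta\log N)$ if $\beta=1$, and $O(\Delta)$ if $\beta<1$.

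{\rm(iii)} If $S_T\to L_T$ in law and $\E|S_T|^2\to\E|L_T|^2$ as $N\to\infty$, then the walks are $h_N$-close to $L$ with $h_N\to0$. This covers all the walks of MPS.
\end{lemma}
\begin{proof}
(i) Under the Esscher transform with parameter $|\vartheta|\le1/a$, the covariance of $\zeta^0$ is at most $\te\sigma^2$. Integrating along $[0,\vartheta]$ shows that $\log\E\te^{\vartheta\cdot\zeta^0}\le\te|\sigma\vartheta|^2$ and that the transformed mean of $U^0$ has norm at most $\te|\sigma\vartheta|$. As $|\sigma\vartheta|^2\le\Delta V(a)/a^2$, we get $\E[(1+|U^0|^2)\te^{\vartheta\cdot\zeta^0}]\le C$. Sum over the $2d$ coordinate directions.

(ii) The first bounds follow from $\E|L_T|\le N\e$ and Jensen's inequality. For $|\vartheta|\le1/(2\e)$ we have $-\log|\E\te^{\mathrm i\vartheta\cdot L_\Delta}|\le\log2$. Averaging the L\'evy--Khintchine formula over this ball gives $\Delta V(\e)\le C\e^2$. For the last claim take $r=\Delta^{1/\beta}$ in
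$\e\le\sqrt{\Delta V(r)}+2\Delta\int_{|x|>r}|x|\nu(\td x)$, and use $\nu(|x|>s)\le V(s)/s^2$.

(iii) By the classical criterion for triangular arrays (Jacod \& Shiryaev~(2003), Chapter VII), $\Delta^{-1}\mathrm{Cov}(\xi)\to\mathrm{Cov}(L_1)$, and $\Delta^{-1}\E[|\xi|^2g(\xi)]\to\int|x|^2g(0,x)\nu(\td x)$ for bounded continuous $g$ vanishing near $0$. Fix $a$ with $\nu(|x|=a)=0$. Write $\xi=(1-\chi)\xi'+\chi\xi''$ with independent factors, where $\chi$ indicates $\{|\xi|>a\}$ and $\xi',\xi''$ have the two conditional laws. The probabilities of $\{\chi=1\}$ and of $L$ having exactly one large jump on $[0,\Delta]$ differ by $o(\Delta)$. Couple these events maximally, and couple the jump sizes optimally in $L^2$. Multiple jumps contribute $O(\Delta^2)$ to the second moment, so $\sd(\chi\xi''-J)^2=o(\Delta)$. This also holds if $\nu(|x|>a)=0$.

Take $\xi'$ independent of all these variables and of $L$. Then $\E|\chi\xi'|^2=O(\Delta^2)$ and $\mathrm{Cov}(\xi')=\sigma^2+o(\Delta)$. Since $\sigma^2/\Delta$ does not depend on $N$, there are matrices $\Gamma_N$, converging to the projection on its range, such that $\zeta^1=\Gamma_N(\xi'-\E\xi')$ has covariance $\sigma^2$. For large $N$ we have $|\zeta^1|\le3a$, and $\E|\rho|^2=o(\Delta)$. By (i) the walks are eventually $Ca$-close, and $a$ is arbitrarily small.
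\end{proof}

\subsection{Linear estimates}
By {\em weights} we mean a linear map $\hat I$ from $\HH$ to centred random variables, defined jointly with $\xi$, such that $\|\hat I(k)\|_2\le\sqrt\Delta|k|$. For an $h$-close walk we always take
\begin{equation}\label{weights}
\hat I(k)=I_\Delta\big(0,\tilde z\mathbf 1_{\{|x|>a\}}\big)+U^1\cdot\E[U^0I_\Delta(k)],\qquad k=(z,\tilde z).
\end{equation}
The required bound follows from independence and Bessel's inequality. For $\phi$ of linear growth on $\R^d$ define
\begin{align*}
P_t\phi(x)&=\E\phi(x+L_t),&\langle D_t\phi(x),k\rangle&=t^{-1}\E[\phi(x+L_t)I_t(k)],\\
\hat P\phi(x)&=\E\phi(x+\xi),&\langle\hat D\phi(x),k\rangle&=\Delta^{-1}\E[\phi(x+\xi)\hat I(k)].
\end{align*}
Let $(\xi_i,\hat I_i)$ be independent copies of $(\xi,\hat I)$. Exchangeability gives
$\langle\hat D\hat P^{n-1}\phi(x),k\rangle=t_n^{-1}\E[\phi(x+S_{t_n})\sum_{i\le n}\hat I_i(k)]$. Hence
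\begin{equation}\label{smooth}
|\hat D\hat P^{n-1}\phi(x)|\le t_n^{-1/2}\sd(\phi(x+S_{t_n})),\qquad|D_t\phi(x)|\le t^{-1/2}\sd(\phi(x+L_t)).
\end{equation}
For $\phi\in C_b^\infty$, It\^o's formula identifies $D_t\phi(y)$ with the pair formed by the gradient of $P_t\phi$ in the Wiener variables and the function $x\mapsto P_t\phi(y+(0,x))-P_t\phi(y)$. It follows that $D_{t+s}\phi=D_tP_s\phi$ and
\begin{gather}
\phi(y+L_t)=P_t\phi(y)+\int_{(0,t)}D_{t-s}\phi(y+L_{s-})\,\td I_s,\label{rep}\\
|D_t\phi(y)-D_t\phi(y')|\le2\Lip(\phi)V(|y-y'|)^{1/2}.\label{modulus}
\end{gather}
These three relations extend to Lipschitz $\phi$ by approximation.

For an $h$-close walk put $(\sP_0,\sD_0)=(P_\Delta,D_\Delta)$, and let $(\sP_1,\sD_1)$ be the operators $(\hat P,\hat D)$ with $\xi$ replaced by $J+\zeta^1$. Write $\dot\sP=\sP_1-\sP_0$ and $\dot\sD=\sD_1-\sD_0$.

\begin{lemma}\label{onestep}
If $\phi$ has bounded continuous derivatives of orders one to three, then
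\begin{align*}
|\dot\sP\phi(x)|&\le\sum_{\alpha=0,1}\int_0^1\E\big|(\zeta^\alpha\cdot\nabla)^3\phi(x+J+s\zeta^\alpha)\big|\td s,\\
\sqrt\Delta\,|\dot\sD\phi(x)|&\le\sum_{\alpha=0,1}\int_0^1\big\|(\zeta^\alpha\cdot\nabla)^2\phi(x+J+s\zeta^\alpha)\big\|_2\td s.
\end{align*}
\end{lemma}
\begin{proof}
Expand $\phi$ around $x+J$. In $\dot\sP\phi$ the terms of order at most two cancel. In $\Delta\langle\sD_\alpha\phi(x),k\rangle$ the terms of order at most one give
$$\E\big[\phi(x+J)I_\Delta(0,\tilde z\mathbf 1_{\{|x|>a\}})\big]+\E[\nabla\phi(x+J)]\cdot\E[\zeta^0I_\Delta(k)]$$
for both values of $\alpha$. Apply the Cauchy--Schwarz inequality to the remainders.
\end{proof}

\begin{prop}\label{linear}
Let the walk be $h$-close, and let $\Lip(\phi)\le1$, $t\in(0,T]$ and $|t_n-t|\le\Delta$. Then
$$\|\hat P^n\phi-P_t\phi\|_\infty\le C(h+\e),\qquad\|\hat D\hat P^{n-1}\phi-D_t\phi\|_\infty\le C(h+\e)t^{-1/2},$$
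where $n\ge1$ in the second bound.
\end{prop}
\begin{proof}
We make three reductions, each of which costs at most the asserted error by \eqref{smooth} and the formula preceding it. Since $\|P_s\phi-\phi\|_\infty\le\e$ for $s\le\Delta$, we may take $t=t_n$. Since the sum of $n$ copies of $\rho$ has $L^2$-norm at most $h\sqrt{t_n}$, we may take $\rho=0$. Finally, convolving $\phi$ with a rescaled Schwartz density changes it by at most $C\Lambda h$, and lets us assume that its Fourier transform is supported in the ball of radius $1/(\Lambda h)$. Here $\Lambda$ is a large constant.

Bounded functions $\psi$ with spectrum in this ball obey Bernstein's inequality $\|\nabla\psi\|_\infty\le C\|\psi\|_\infty/(\Lambda h)$. Therefore
$$\big|\E[\psi(x+\zeta^\alpha)U^\alpha]-\sigma\nabla\psi(x)\big|\le\E[|U^\alpha|^2|\zeta^\alpha|]\,\|\nabla\sigma\nabla\psi\|_\infty\le\tfrac12\|\sigma\nabla\psi\|_\infty$$
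if $\Lambda$ is large enough. Apply this to $\sP_\alpha^n\psi$. By exchangeability, $U^\alpha$ may then be replaced in the expectation by the average of $n+1$ independent copies. We obtain
\begin{equation}\label{grad}
\|\sigma\nabla\sP_\alpha^n\psi\|_\infty\le2(n+1)^{-1/2}\|\psi\|_\infty.
\end{equation}

Now write $\sP_1^n-\sP_0^n=\sum_{j<n}\dot\sP\,\sP_1^j\sP_0^{n-1-j}$. By Lemma~\ref{onestep}, $\|\dot\sP g\|_\infty\le Ch\|(\sigma\nabla)^{\otimes2}\nabla g\|_\infty$. In each summand split the larger of the two powers into halves, and apply \eqref{grad} to each half. Each summand applied to $\phi$ is then at most $Ch/n$, which proves the first bound.

For the second, write $n-1=p+q$ with $|p-q|\le1$. Then
$$\sD_1\sP_1^{n-1}-\sD_0\sP_0^{n-1}=\sD_1\sP_1^p(\sP_1^q-\sP_0^q)+\dot\sD\,\sP_1^p\sP_0^q+\sD_0\sP_0^q(\sP_1^p-\sP_0^p).$$
The outer terms contribute at most $Cht_n^{-1/2}$, by \eqref{smooth} and the estimate just proved. So does the middle term, by \eqref{grad} and the bound $\sqrt\Delta\|\dot\sD g\|_\infty\le Ch\|\sigma\nabla\nabla g\|_\infty$ from Lemma~\ref{onestep}.
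\end{proof}

\section{BS$\Delta$Es}\label{s3}
\subsection{Formulation}
Put $f_i(y,k)=\Delta^{-1}\int_{t_i}^{t_{i+1}}f(s,y,k)\td s$, and let $\E_i$ denote conditioning on the first $i$ steps and weights. For a square-integrable function $F^{(\pi)}$ of the walk, the BS$\Delta$E is $Y^{(\pi)}_T=F^{(\pi)}$ and
\begin{equation}\label{scheme}
Y^{(\pi)}_{t_i}=\E_i[Y^{(\pi)}_{t_{i+1}}]+\Delta f_i(Y^{(\pi)}_{t_i},Z^{(\pi)}_{t_i}),\qquad
\langle Z^{(\pi)}_{t_i},k\rangle=\Delta^{-1}\E_i[Y^{(\pi)}_{t_{i+1}}\hat I_{i+1}(k)].
\end{equation}
For $K\Delta<1$ it has a unique solution, adapted to the walk, which we keep constant on each $[t_i,t_{i+1})$. As in Section 5 of MPS, the discrete driver is $f$ composed with a linear function of the one-step martingale increment.

For path-dependent data we use the space $\X=(\R^d)^N$ of increments, with the norm $\|x\|=\max_n|x_1+\dots+x_n|$. A superscript $[r]$ means that an operator acts on the variable $x_r$, and $\hat P^{(i,j]}=\prod_{i<r\le j}\hat P^{[r]}$. Let $\Theta_r^y$ be the operator that adds $y$ to $x_r$, and put $\sd^{[r]}\Psi(x)=\sd(\Theta_r^\xi\Psi(x))$. If $F^{(\pi)}=G(\xi_1,\dots,\xi_N)$, then $Y^{(\pi)}_{t_i}=\hat u_i(\xi_1,\dots,\xi_i,0,\dots,0)$, where
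\begin{equation}\label{value}
\hat u_N=G,\qquad\hat u_i=\hat P^{[i+1]}\hat u_{i+1}+\Delta f_i(\hat u_i,\hat D^{[i+1]}\hat u_{i+1}).
\end{equation}

\subsection{Numerical stability}
Let $\xi_{(i,j]}\in\X$ have coordinates $\xi_r$ for $i<r\le j$ and zero otherwise. For functions $e_0,\dots,e_{N-1}\ge0$ on $\X$ put
$$\br{e_j}=\sup_{i,x}\ \E\sum_{j\ge i}e_j(x+\xi_{(i,j]}).$$
This quantity does not increase when all the $e_j$ are convolved with the same probability measure. The Cauchy--Schwarz inequality, and expanding the square, give respectively
\begin{equation}\label{brackets}
\sqrt\Delta\,\br{e_j}\le\sqrt T\,\br{e_j^2}^{1/2},\qquad\Big\|\sum_{j\ge i}e_j(x+\xi_{(i,j]})\Big\|_2\le\sqrt2\,\br{e_j}.
\end{equation}
The next lemma is a variant of the stability estimates of Briand {\em et al.}~(2002) and MPS. It applies to differences of solutions because $\sqrt\Delta|\hat D^{[r]}\Psi|\le\sd^{[r]}\Psi$.

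\begin{lemma}\label{stable}
{\rm(i)} Let $y_j$ and $e_j\ge0$ be adapted and square-integrable, and let $\varsigma_j$ be the standard deviation of $y_{j+1}$ under $\E_j$. If $|y_j-\E_jy_{j+1}|\le K(\Delta|y_j|+\sqrt\Delta\varsigma_j)+e_j$, then
$$\big\|\max_j|y_j|\big\|_2+\Big(\E\sum_j\varsigma_j^2\Big)^{1/2}\le C\Big\||y_N|+\sum_je_j\Big\|_2.$$

{\rm(ii)} Let $\A$ be convolution with a probability measure on $\X$, let $y_j$ and $e_j\ge0$ be bounded functions on $\X$, and put $\varsigma_j=\sd^{[j+1]}y_{j+1}$. If $|y_j-\hat P^{[j+1]}y_{j+1}|\le K\A(\Delta|y_j|+\sqrt\Delta\varsigma_j)+e_j$, then
$$\max_j\|y_j\|_\infty+\br{\varsigma_j^2}^{1/2}\le C(\|y_N\|_\infty+\br{e_j}).$$
\end{lemma}
\begin{proof}
(i) Let $Q$ be the left side restricted to a block $[t_i,t_n]$ of length at most $\tau$. The sequence $y_j+\sum_{i\le l<j}(y_l-\E_ly_{l+1})$ is a martingale, so orthogonality and Doob's inequality give
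$$Q\le4\Big\||y_n|+\sum_{i\le j<n}e_j\Big\|_2+4K(\tau+\sqrt\tau)Q.$$
For small $\tau$ the last term is absorbed. Iterate over the $O(T/\tau)$ blocks.

(ii) Argue in the same way with $y_j(x+\xi_{(i,j]})$, and take the supremum over $x$ before absorbing. By Minkowski's inequality, the terms containing $\A$ are bounded by $4K(\tau+\sqrt\tau)\sup_xQ$. The sum of the $e_j$ is bounded by \eqref{brackets}.
\end{proof}

\subsection{Solution of the BSDE via Picard iteration}
Let $b\ge1$ and $\|\phi\|_w=\sup_x|\phi(x)|/(b+|x|)$. Constants will not depend on $b$. We use the following form of Gronwall's lemma, obtained by iteration: for bounded $e\ge0$,
\begin{equation}\label{gronwall}
e(t)\le\frac A{\sqrt{\tau-t}}+C\int_t^\tau\frac{e(s)\,\td s}{\sqrt{s-t}}\ \text{ on }[0,\tau)\quad\Longrightarrow\quad e(t)\le\frac{C'A}{\sqrt{\tau-t}}.
\end{equation}

\begin{lemma}\label{mild}
Let $\tau\le T$ and $\Lip(g)+\|g\|_w\le C$. There are functions $u,z$ such that, with $\Phi_s=f(s,u(s),z(s))$,
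\begin{equation}\label{mildeq}
u(t)=P_{\tau-t}g+\int_t^\tau P_{s-t}\Phi_s\td s,\qquad z(t)=D_{\tau-t}g+\int_t^\tau D_{s-t}\Phi_s\td s.
\end{equation}
Evaluated along $x+L_\cdot-L_t$, they solve the BSDE on $[t,\tau]$ with terminal value $g(x+L_\tau-L_t)$. The function $u$ is continuous, it depends $C$-Lipschitz continuously on $g$ in the supremum norm, and
$$\|u(t)\|_w+\Lip(u(t))+\|z(t)\|_\infty+\sqrt{\tau-t}\,\Lip(\Phi_t)\le C.$$
\end{lemma}
\begin{proof}
By \eqref{smooth}, $\|P_t\phi\|_w+\sqrt t\|D_t\phi\|_w\le C\|\phi\|_w$ and $\|D_t\phi\|_\infty\le C\Lip(\phi)$. So \eqref{mildeq} is a contraction for the norm $\sup_t\te^{\lambda t}(\|u(t)\|_w+\|z(t)\|_w)$ when $\lambda$ is large. For two terminal functions, the iteration behind \eqref{gronwall}, applied to the Picard sequences, gives
$$\|u(t)-u'(t)\|_\infty+\sqrt{\tau-t}\,\|z(t)-z'(t)\|_\infty\le C\|g-g'\|_\infty.$$
Taking for $g'$ a translate of $g$ gives the Lipschitz bounds. Then \eqref{mildeq} shows that $z$ is bounded and $u$ is continuous. To obtain the BSDE, apply \eqref{rep} to $g$ and to each $\Phi_s$, and use the stochastic Fubini theorem.
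\end{proof}

\section{Convergence}\label{s4}
In this section the walk is $h$-close to $L$ and the weights are given by \eqref{weights}. A coupling is any joint realisation of $S$ and $L$; it need not be the one in Definition~\ref{close}.

\begin{theorem}\label{thm1}
Let $0=s_0<s_1<\dots<s_m=T$, and let $H$ be $K$-Lipschitz with $|H(0)|\le K$. If $F=H(L_{s_1},\dots,L_{s_m})$ and $F^{(\pi)}=H(S_{s_1},\dots,S_{s_m})$, then
\begin{equation}\label{rate1}
|Y^{(\pi)}_0-Y_0|\le\sup_{t\le T}\W(Y^{(\pi)}_t,Y_t)\le C(h+\e).
\end{equation}
Moreover, under every coupling, almost surely for all $t$,
\begin{equation}\label{path1}
|Y^{(\pi)}_t-Y_t|\le C(h+\e)\big(1+\sup_s|S_s|\big)+C\sum_{j=1}^m|S_{s_j\wedge t}-L_{s_j\wedge t}|.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
Assume \eqref{B} with $\beta\in[2/3,2]$, and put
$$\gamma=\frac14+\frac1{2\beta},\qquad\delta_N=h\log^4N+\Delta^\gamma\log^3N.$$
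Let $G$ be $K$-Lipschitz on $\X$ with $|G(0)|\le K$. If $F=G((L_{t_i}-L_{t_{i-1}})_{i\le N})$ and $F^{(\pi)}=G(\xi_1,\dots,\xi_N)$, then under every coupling
\begin{equation}\label{path2}
\max_i|Y^{(\pi)}_{t_i}-Y_{t_i}|\le C\delta_N\big(1+\sup_s|S_s|\big)+C\max_i|S_{t_i}-L_{t_i}|.
\end{equation}
There is a coupling, not depending on $f$ or $G$, under which
$$|Y^{(\pi)}_0-Y_0|\le\E\max_i|Y^{(\pi)}_{t_i}-Y_{t_i}|\le C\delta_N.$$
\end{theorem}

\begin{remark}\label{general}
By Lemma~\ref{stable}(i) and the a priori estimate, the bounds in expectation extend to arbitrary square-integrable $F$ and $F^{(\pi)}$. One adds $C$ times their $L^2$-distances from a pair of the above form. For a functional of the continuous-time path this includes the error of sampling it on $\pi$.
\end{remark}

For the schemes \eqref{scheme} we also recover the conclusion of Theorem 4.1 of MPS. Their zero-jump condition, their higher moments and the independence of the two parts of the walk are not needed.

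\begin{cor}\label{qual}
Suppose that $h\to0$, that $S\to L$ in probability for the Skorokhod metric $d_S$, and that $F^{(\pi)}\to F$ in $L^2$. Then $\E[d_S^2(Y^{(\pi)},Y)]\to0$.
\end{cor}

\subsection{Finitely many dates}
\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $g,\tau,u,z$ be as in Lemma~\ref{mild}, and let $t_M$ be the last grid point in $[0,\tau]$. Given $\hat g$ of linear growth, define functions on $\R^d$ by
$$\hat u_M=\hat g,\qquad\hat z_i=\hat D\hat u_{i+1},\qquad\hat u_i=\hat P\hat u_{i+1}+\Delta f_i(\hat u_i,\hat z_i),$$
and extend them to piecewise constant functions $\hat u(t),\hat z(t)$ of time. We claim that
\begin{equation}\label{claim}
\sup_{t\le\tau}\|\hat u(t)-u(t)\|_w\le CA,\qquad A=h+\e+\|\hat g-g\|_w.
\end{equation}
On $[t_M,\tau]$ we have $\|u(t)-g\|_w\le C\e$ by \eqref{mildeq}. Restarting at $t_M$, we may therefore assume $\tau=t_M$.

Let $t\in[t_i,t_{i+1})$. Put $\hat\Phi_s=f(s,\hat u(s),\hat z(s))$, and $n(s)=j-i$ for $s\in[t_j,t_{j+1})$. With $\hat D_n=\hat D\hat P^{n-1}$ and $\hat D_0=0$,
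$$\hat u(t)=\hat P^{M-i}\hat g+\int_{t_i}^\tau\hat P^{n(s)}\hat\Phi_s\td s,\qquad\hat z(t)=\hat D_{M-i}\hat g+\int_t^\tau\hat D_{n(s)}\hat\Phi_s\td s.$$
Subtract \eqref{mildeq}, and set $e(t)=\|\hat u(t)-u(t)\|_w+\|\hat z(t)-z(t)\|_w$. If $n(s)\ge1$, then \eqref{smooth}, Proposition~\ref{linear} and Lemma~\ref{mild} give
$$\|\hat D_{n(s)}\hat\Phi_s-D_{s-t}\Phi_s\|_w\le\frac C{\sqrt{s-t}}\Big(e(s)+\frac{h+\e}{\sqrt{\tau-s}}\Big).$$
The times with $n(s)=0$ contribute at most $C\int_t^{t_{i+1}}\Lip(\Phi_s)\td s\le C\Delta(\tau-t)^{-1/2}$, and the terminal terms at most $CA(\tau-t)^{-1/2}$. In the same way,
\begin{equation}\label{upart}
\|\hat u(t)-u(t)\|_w\le CA+C\Delta(1+e(t))+C\int_t^\tau e(s)\td s,
\end{equation}
where the middle term accounts for the integral over $[t_i,t]$. We have $\Delta\le C\e$, and $\int_t^\tau(s-t)^{-1/2}(\tau-s)^{-1/2}\td s$ is a constant. After absorbing $C\Delta e(t)$, the hypothesis of \eqref{gronwall} thus holds. Inserting its conclusion in \eqref{upart} proves \eqref{claim}.

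Now work backwards through the intervals $[s_{j-1},s_j]$. On each, treat the earlier observations $x_1,\dots,x_{j-1}$ as parameters and take $b=1+\sum_{l<j}|x_l|$. By Lemma~\ref{mild}, on this interval
$$Y_t=u^j(t,L_{s_1},\dots,L_{s_{j-1}},L_t),$$
with $u^j$ continuous, and $C$-Lipschitz in all its space variables. Likewise $Y^{(\pi)}_t=\hat u^j(t,S_{s_1},\dots,S_{s_{j-1}},S_t)$. By \eqref{claim} and induction,
\begin{equation}\label{fields}
|\hat u^j-u^j|(t,x_1,\dots,x_j)\le C(h+\e)(1+|x_1|+\dots+|x_j|).
\end{equation}
This proves \eqref{path1}. Finally fix $t$. By Proposition~\ref{linear} and Kantorovich--Rubinstein duality, the increments of $S$ and $L$ over $[s_{j-1}\wedge t,s_j\wedge t]$ can be coupled with mean distance at most $C(h+\e)$. Doing so independently for each $j$ in \eqref{path1} gives \eqref{rate1}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{qual}]
By density and the two stability estimates used in Remark~\ref{general}, it suffices to treat the data of Theorem~\ref{thm1} with bounded $H$. The functions $u^j$ then define a bounded map $\mathcal U$ on path space with $Y=\mathcal U(L)$. It is $d_S$-continuous at paths that do not jump at the dates $s_j$. Hence $d_S(\mathcal U(S),Y)\to0$ in $L^2$, while $\sup_t|Y^{(\pi)}_t-\mathcal U(S)_t|\to0$ in $L^2$ by \eqref{fields}.
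\end{proof}

\subsection{The path-dependent case}
Put $\ell=\lceil\log_2N\rceil+1$. For $\theta\in[0,1]$ consider the step and weights that equal $(J+\zeta^1,\hat I)$ with probability $\theta$, and $(L_\Delta,I_\Delta)$ otherwise. Their operators are $\sP_\theta=\sP_0+\theta\dot\sP$ and $\sD_\theta=\sD_0+\theta\dot\sD$. Let $u^\theta$ be the corresponding solution of \eqref{value}.

Let $u_i(x)$ be the value at time $t_i$ of the solution of \eqref{bsde} whose terminal condition is $G$, evaluated at $x$ plus the increments of $L$ after $t_i$. For $x'\in\X$, the differences $y_j=u_j(\cdot+x')-u_j$ satisfy
\begin{equation}\label{translate}
\max_j\|y_j\|_\infty+\br{(\sd^{[j+1]}y_{j+1})^2}^{1/2}\le C\|x'\|
\end{equation}
for the walk with step $L_\Delta$, by the a priori estimate. By Lemma~\ref{stable}(ii), the same holds for $u^\theta$ and its own walk. We estimate separately the effects of changing the noise and of discretising time.

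\begin{prop}\label{noise}
We have $\max_i\|u^1_i-u^0_i\|_\infty\le Ch\ell^4$.
\end{prop}
\begin{prop}\label{time}
We have $|u^0_i(x)-u_i(x)|\le C\Delta^\gamma\ell^3(1+\|x\|)$ for all $i$ and $x$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The values $\hat u_i(x)$ and $u^1_i(x)$ come from BS$\Delta$Es with the same weights. Their terminal conditions differ by at most $K\|\rho_{(i,N]}\|$. By Doob's inequality and Lemma~\ref{stable}(i), $|\hat u_i-u^1_i|\le Ch$. The two propositions and \eqref{translate} now give \eqref{path2}.

For $f=0$ we have $u^0=u$, so that $|\hat u_0(0)-u_0(0)|\le Ch\ell^4$ for every $1$-Lipschitz $G$. Kantorovich--Rubinstein duality provides a coupling with $\E\max_i|S_{t_i}-L_{t_i}|\le Ch\ell^4$. Use it in \eqref{path2}.
\end{proof}

Both propositions use a mollifier on $\X$. It is the noise of the binary tree mechanism in differential privacy (Dwork {\em et al.}~(2010), Chan {\em et al.}~(2011)). Intersect the dyadic intervals of integers of lengths $1,2,\dots,2^{\ell-1}$ with $\{1,\dots,N\}$. Each index lies in $\ell$ of these sets, and each set $\{r,\dots,N\}$ is a disjoint union of at most $\ell$ of them. Given $b>0$, attach to each such set $E$ an independent vector $\eta_E\in\R^d$ with density proportional to $\te^{-|y|/(b\ell)}$. Let $\eta\in\X$ have partial sums $\sum_{E\ni n}\eta_E$, and let $\M_b$ be convolution with its law. This law has a density, and exponential moments with a union bound give
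\begin{equation}\label{size}
\E\|\eta\|^2\le Cb^2\ell^4.
\end{equation}
We identify convolution operators with measures, and write $|\cdot|$ for the variation measure. The shift $\Theta_r^y$ is realised by adding $y$ to at most $\ell$ of the $\eta_E$. Hence
\begin{equation}\label{dom}
\begin{gathered}
\te^{-|y|/b}\M_b\le\Theta_r^y\M_b\le\te^{|y|/b}\M_b,\\
|(\Theta_r^y-1)\M_b|\le(\te^{|y|/b}-1)\M_b,\qquad|\partial_r\M_b|\le b^{-1}\M_b,
\end{gathered}
\end{equation}
where $\partial_r$ is the gradient in $x_r$.

The gradient in the $n$th partial sum is $\nabla_n=\partial_n-\partial_{n+1}$, with $\partial_{N+1}=0$. The norm dual to $\|\cdot\|$ is $|\nabla\Psi|_1=\sum_n|\nabla_n\Psi|$, and standard deviations of $\nabla\Psi$ are taken in this norm. Gradients of Lipschitz functions exist almost everywhere, which suffices because they will be integrated against a density. The following lemma is proved in Appendix~\ref{appA}.

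\begin{lemma}\label{key}
Let $b=4(d+1)h$ and $\A=\M_b^{2\ell+5}$. Fix $\theta\in[0,1]$ and its walk, and write $\sP=\sP_\theta$. For Lipschitz $\Psi$ on $\X$ and $i<j\le N$,
\begin{gather}
\sum_{r=i+1}^j\sP^{(i,r-1]}\big|\dot\sP^{[r]}\sP^{(r,j]}\A\Psi\big|\le Ch\ell^3\big(\sP^{(i,j]}\A|\nabla\Psi|_1^2\big)^{1/2},\label{keyP}\\
\sqrt\Delta\,\big|\dot\sD^{[r]}\A\Psi\big|\le Ch\big(\A\sd^{[r]}\nabla\Psi+N^{-1/2}\Lip(\Psi)\big).\label{keyD}
\end{gather}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{noise}]
{\em Step 1: the mollified equation.} Define $v=v^\theta$ by
$$v_N=G,\qquad v_j=\sP_\theta^{[j+1]}v_{j+1}+\Delta\Phi_j,\qquad\Phi_j=f_j(\A v_j,\sD_\theta^{[j+1]}\A v_{j+1}).$$
Each step is a contraction for the norm $\sup_x|v(x)|/(R+\|x\|)$ with $R$ large. Backward induction shows that the differences to which we apply Lemma~\ref{stable}(ii) below are bounded. That lemma, applied to translates, gives $\Lip(v_j)\le C$.

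Let $\eta$ have law $\A$, so that $\E\|\eta\|\le Ch\ell^3$ by \eqref{size}. The function $u^\theta$ satisfies the equation for $v$ up to the error
$$e_j=K\,\E\big[\Delta|y_j^\eta|+\sqrt\Delta\sd^{[j+1]}y_{j+1}^\eta\big],\qquad y^\eta=u^\theta(\cdot+\eta)-u^\theta.$$
By \eqref{translate} and \eqref{brackets}, $\br{e_j}\le C\E\|\eta\|$. Therefore
\begin{equation}\label{moll}
\|u^\theta_j-\A v^\theta_j\|_\infty\le\|u^\theta_j-v^\theta_j\|_\infty+C\E\|\eta\|\le Ch\ell^3.
\end{equation}

{\em Step 2: the variation of the gradient.} Put $\varsigma_j=\sd^{[j+1]}\nabla v_{j+1}$ and $\Sigma=\br{\A\varsigma_j^2}^{1/2}<\infty$. We show that $\Sigma\le C\ell$. Difference quotients in a unit direction of $\X$ give
\begin{equation}\label{gradPhi}
|\nabla\Phi_j|_1\le C+K\Delta^{-1/2}\A\varsigma_j.
\end{equation}
For $q=1+1/\ell$, the $q$-norm on $\R^{dN}$ is equivalent to $|\cdot|_1$ with constants depending only on $d$. Ball {\em et al.}~(1994) proved that, for $1<q\le2$,
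$$\tfrac12\big(|p+p'|_q^2+|p-p'|_q^2\big)\ge|p|_q^2+(q-1)|p'|_q^2.$$
Thus $|\cdot|_q^2$ is strongly convex, and $\E|p|_q^2\ge|\E p|_q^2+(q-1)\E|p-\E p|_q^2$ for random vectors $p$. Apply this to $\nabla v_j=\sP_\theta^{[j+1]}\nabla v_{j+1}+\Delta\nabla\Phi_j$. Since $|\nabla v_j|_q\le C$, we get
$$c\ell^{-1}\varsigma_j^2\le\sP_\theta^{[j+1]}|\nabla v_{j+1}|_q^2-|\nabla v_j|_q^2+C\Delta+C\sqrt\Delta\,\A\varsigma_j.$$
Apply $\A$ and sum along the walk. The first two terms telescope, so $c\Sigma^2/\ell\le C+C\Sigma$. Hence $\Sigma\le C\ell$.

{\em Step 3: varying $\theta$.} Put
$$e_j=|\dot\sP^{[j+1]}\A v_{j+1}|+K\Delta\,\A|\dot\sD^{[j+1]}\A v_{j+1}|.$$
Insert $v_r=\sP_\theta^{(r,N]}G+\Delta\sum_{j\ge r}\sP_\theta^{(r,j]}\Phi_j$ in the first term, and apply \eqref{keyP} to $G$ and to each $\Phi_j$. By \eqref{gradPhi} and the Cauchy--Schwarz inequality, this term contributes at most $Ch\ell^3(1+\Sigma)$ to $\br{e_j}$. By \eqref{keyD} and \eqref{brackets}, the second term contributes at most $Ch(1+\Sigma)$. So $\br{e_j}\le Ch\ell^4$ for the walk with parameter $\theta$.

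The difference $\A v^{\theta'}-\A v^\theta$ satisfies the hypothesis of Lemma~\ref{stable}(ii) for the walk with parameter $\theta'$, with errors $|\theta'-\theta|e_j$. The $e_j$ are bounded, and the law of the walk is continuous in $\theta'$ in total variation. Hence, for every $\theta$,
$$\limsup_{\theta'\to\theta}\frac{\|\A v_j^{\theta'}-\A v_j^\theta\|_\infty}{|\theta'-\theta|}\le Ch\ell^4.$$
It follows that $\|\A v^1_j-\A v^0_j\|_\infty\le Ch\ell^4$, and \eqref{moll} completes the proof.
\end{proof}

Proposition~\ref{time} is proved in Appendix~\ref{appB}.

\section{Examples}\label{s5}
\subsection{An optimal tree}
Take $a=\e$ and $\xi=J+\sigma\chi$, where $\chi$ is uniform on $\{-1,1\}^d$ and independent of $L$. By Lemma~\ref{scale} this walk is $C\e$-close to $L$, and the mean number of jumps in $J$ is bounded. Its Wiener part is the Bernoulli walk. If $(p_W,p_X)=\sigma^+\E[\phi(y+\xi)\chi]$, then $\hat D\phi(y)=(p_W,\tilde z)$ with
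$$\tilde z(x)=\begin{cases}p_X\cdot x,&|x|\le a,\\ \hat P\phi(y+(0,x))-\hat P\phi(y),&|x|>a.\end{cases}$$
Further discretisation can be absorbed in $\rho$. Replacing $J$ by its conditional expectation given a fine enough finite partition gives a tree with finitely many branches. Rounding $\xi$ to $a\sqrt\Delta\,\mathbb Z^d$ and subtracting the mean makes the tree recombine. As $\e\le C\Delta^\gamma\log N$, with $\e\le C\Delta^\gamma$ unless $\beta=1$, and $\gamma<1$ when $\beta=1$, we obtain the following.

\begin{cor}
For these trees the error is at most $C\,\E|L_\Delta|$ in Theorem~\ref{thm1}, and at most $C\Delta^\gamma\log^4N$ in Theorem~\ref{thm2}. In particular, the bounds $C\sqrt\Delta$ and $C\sqrt\Delta\log^4N$ hold for every square-integrable $L$.
\end{cor}

The first rate is optimal for every $L$. Let $f=0$ and let $F=L^j_T$ be a coordinate of $L_T$. Any approximation that is constant on $[0,\Delta)$ satisfies $\sup_t\W(Y^{(\pi)}_t,Y_t)\ge\frac12\E|L^j_\Delta|$, and this is at least $\e/(2d)$ for some $j$. This concerns the error uniformly in time; for particular data the error at time $0$ may be smaller.

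\subsection{Lower bounds}
Let $T=1$, $d_1=0$, $d_2=1$ and $2/3<\beta<2$. Choose negative powers $r_j$ of $2$ with $r_{j+1}^{1-\beta/2}\le r_j^5$, and put
$$\nu=\sum_j\lambda_j\delta_{r_j},\qquad\lambda_j=r_j^{-\beta},\qquad N_j=\lceil\lambda_j^2\rceil.$$
Summing geometric series shows that $\nu$ satisfies \eqref{B}.

\begin{theorem}\label{lower}
For this L\'evy measure and $N=N_j$ with $j$ large, the following hold.

{\rm(i)} For every walk and all weights there are $f$ and $G$ as in Theorem~\ref{thm2}, with $K=8$, such that $|Y^{(\pi)}_0-Y_0|\ge c\Delta^\gamma$.

{\rm(ii)} Let $\beta>1$ and $p_0>0$. Take $f=0$, $F=L_T$ and $F^{(\pi)}=S_T$. Every walk with $\P(\xi=0)\ge p_0$ satisfies $\max_i\W(Y^{(\pi)}_{t_i},Y_{t_i})\ge c(p_0)\Delta^{1/(2\beta)}$.
\end{theorem}

The exponent $\gamma$ is also optimal at the endpoints. For $\beta=2$, let $\beta\uparrow2$ in (i). For $\beta=2/3$, take $f=y$ and $G=1$, where the error is of order $\Delta$.

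\begin{proof}
Write $r=r_j$ and $\lambda=\lambda_j$, so that $r\asymp\Delta^{1/(2\beta)}$ and $r\lambda^{-1/2}\asymp\Delta^\gamma$. Put $\mu=\sum_{l\le j}\lambda_lr_l$. The jumps larger than $r$ are multiples of $r_{j-1}$. The compensated jumps smaller than $r$ have standard deviation $O(r^5)=o(\Delta)$.

(i) The terminal condition will detect two jumps of size $r$ in the same step. Let $\varrho(y)$ be the distance from $y+\mu\Delta$ to $2r+r_{j-1}\mathbb Z$, and set
$$\varphi=(r-4\varrho)^+,\quad\varphi_*=r\wedge(2r-4\varrho)^+,\quad G(x)=\max_i\varphi(x_i),\quad G_*(x)=\max_i\varphi_*(x_i).$$
Both functionals are $8$-Lipschitz. Call a step a {\em hit} if it contains a number of jumps of size $r$ that is congruent to $2$ modulo $r_{j-1}/r$. Hits are independent and have probability $p\sim1/(2N)$. Evaluated on $L$, both functionals are within $o(\Delta)$ in $L^2$ of $F_0=r\mathbf 1_{\{\text{some step is a hit}\}}$. Moreover $\E F_0\sim r(1-\te^{-1/2})$.

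Suppose first that $\P(\varphi(\xi)>0)>1/N$. Since $\varphi_*=r$ wherever $\varphi>0$, we have $\E G_*(\xi_1,\dots,\xi_N)\ge r(1-\te^{-1})$. So $f=0$ and $G_*$ give an error of at least $cr\ge c\Delta^\gamma$.

Otherwise, the martingale $\E_iG(\xi_1,\dots,\xi_N)$ has conditional variances at most $\E\varphi(\xi)^2\le r^2\Delta$. The associated $Z^{(\pi)}$ then has norm at most $r$, whatever the weights. Hence the drivers $0$ and $f(k)=\kappa(|k|-r)^+$ give the same discrete solution. It remains to show that, for a small constant $\kappa\le1/2$, the continuous solutions differ by at least $c\Delta^\gamma$ at time $0$. In doing so we may use the terminal condition $F_0$.

Let $Z^0$ and $Z$ be the integrands for these two drivers, and let $\|\cdot\|_*$ be the norm of $L^2(\td t\times\td\P)$. The initial values differ by $\E\int_0^1f(Z_t)\td t$. We have $\|Z^0\|_*\le r$. Since $Z-Z^0$ is the integrand in the martingale representation of $\int_0^1f(Z_t)\td t$, we also have $\|Z-Z^0\|_*\le\kappa\|Z\|_*$. Thus $\|Z-Z^0\|_*\le2\kappa r$.

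Let $E$ be the set of $(t,\omega)$ for which no earlier step is a hit and the current step has so far contained exactly one jump of size $r$. Its measure is of order $\lambda\Delta\asymp1/\lambda$. On $E$, a further jump of size $r$ raises the conditional expectation of $F_0$ by at least $r(1-p)^N(1-o(1))\ge r/2$. So $|Z^0|\ge r\sqrt\lambda/2$ on $E$, and the Cauchy--Schwarz inequality gives
$$\E\int_0^1(|Z_t|-r)^+\td t\ge\int_E\big(|Z^0|-|Z-Z^0|-r\big)\ge\frac{cr}{\sqrt\lambda}-\frac{C\kappa r}{\sqrt\lambda}-\frac{Cr}\lambda.$$
Choosing $\kappa$ small proves (i).

(ii) Here $Y=L$ and $Y^{(\pi)}=S$. For $\vartheta=2\pi/r$ we have $\E\te^{\mathrm i\vartheta L_t}=\te^{-\mathrm i\omega t}+o(1)$ uniformly in $t$, where $\omega=\vartheta\mu\asymp\lambda$. Put $z=\te^{\mathrm i\omega\Delta}\E\te^{\mathrm i\vartheta\xi}$ and $\tau=\max_{n\le N}|z^n-1|$. Then
$$\tau\le\vartheta\max_i\W(S_{t_i},L_{t_i})+o(1),$$
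so it suffices to show that $\tau\ge cp_0$. If $\tau\le1/2$, the identity $z^N-1=(z-1)\sum_{n<N}z^n$ gives $|z-1|\le2\tau/N$. The atom at zero gives $|\E\te^{\mathrm i\vartheta\xi}-p_0|\le1-p_0$, whereas
$$|\te^{-\mathrm i\omega\Delta}-p_0|^2=(1-p_0)^2+2p_0(1-\cos\omega\Delta).$$
Hence $|z-1|\ge cp_0(\omega\Delta)^2\ge cp_0/N$, as required.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{key}}\label{appA}
Write $\M=\M_b$ and $\NN=\M^{\ell+2}$, so that $\A=\M\NN^2$. The step is $J+\zeta$, where $\zeta=\sigma U$ is independent of $J$, has covariance $\sigma^2$ and satisfies \eqref{mom}. Put $\Pi_r=\E\Theta_r^\zeta$. By \eqref{dom}, $c\M\le\Pi_r\M\le C\M$.

\subsection*{Integration by parts}
For $1\le n\le N$ put $A=(n\sigma^2+h^2)^{1/2}$ and $\bar\zeta=A^{-1}\zeta$. Then $|\bar\zeta|\le|\zeta|/h$, $\sqrt n|\bar\zeta|\le|U|$ and $|\sigma A^{-1}|\le n^{-1/2}$. We have $n\E[\bar\zeta\bar\zeta^\top]=1-h^2A^{-2}$ and $\Theta_r^\zeta-1=\int_0^1\Theta_r^{s\zeta}\td s\,\zeta\cdot\partial_r$. These give
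$$A\partial_r=n\E[\bar\zeta\,\Theta_r^\zeta]+h^2A^{-1}\partial_r+B_rA\partial_r,\qquad B_r=n\E\Big[\bar\zeta\bar\zeta^\top\int_0^1(1-\Theta_r^{s\zeta})\td s\Big].$$
By \eqref{dom}, \eqref{mom} and the choice of $b$,
$$|B_r\M|\le\E\big[|U|^2(\te^{|\zeta|/b}-1)\big]\M\le\tfrac12\M.$$
Iterating $\ell$ times, we obtain
\begin{equation}\label{ibp}
A\partial_r=nR_r\E[\bar\zeta\,\Theta_r^\zeta]+R'_r,\qquad R_r=\sum_{l<\ell}B_r^l,\quad R'_r=R_rh^2A^{-1}\partial_r+B_r^\ell A\partial_r.
\end{equation}
Since $2^{-\ell}|A|\le Ch$, the measures $R_r\NN$, $R_r\Pi_r\NN$ and $R'_r\NN$ have densities bounded by $C$ with respect to $\NN$. Denote the last two densities by $\kappa_r$ and $\kappa_r'$.

Let $E$ be a set of $n$ indices, and put $\partial_E=n^{-1}\sum_{r\in E}\partial_r$ and $\Pi_E=\prod_{r\in E}\Pi_r$. Multiply \eqref{ibp} by $\sigma A^{-1}\Pi_E\NN$ and average over $r\in E$. For bounded $g$ this gives
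\begin{equation}\label{weight}
\sigma\partial_E\Pi_E\NN g(x)=n^{-1/2}\E[w_E\,g(x+\zeta_E+\eta)],
\end{equation}
where $\eta$ has law $\NN$, $\zeta_E$ consists of independent copies $\zeta_r$ of $\zeta$ placed at the indices in $E$, and
$$w_E=\sqrt n\,\sigma A^{-1}\sum_{r\in E}\big(\kappa_r(\eta)\bar\zeta_r+n^{-1}\kappa'_r(\eta)\big).$$
Given $\eta$, the terms $\kappa_r(\eta)\bar\zeta_r$ are independent and centred, and $\E[|\bar\zeta|^2\te^{|\bar\zeta|}]\le C/n$. Multiplying their Laplace transforms shows that
\begin{equation}\label{tail}
\E\te^{c|w_E|}\le C.
\end{equation}

\subsection*{Proof of \eqref{keyD}}
Take $n=N$ in \eqref{ibp}. For bounded $g$, the Cauchy--Schwarz inequality gives
$$|\sigma\partial_r\NN g|\le C\NN\sd(\Theta_r^\zeta g)+CN^{-1/2}\|g\|_\infty.$$
Apply this to the components of $\partial_r\Psi$. For $y=\sigma U^\alpha$ and $s\in[0,1]$, \eqref{dom} yields
$$|\Theta_r^{sy}(y\cdot\partial_r)^2\A\Psi|\le C|y||U^\alpha|\te^{|y|/b}\big(\A\sd(\Theta_r^\zeta\partial_r\Psi)+N^{-1/2}\Lip(\Psi)\big).$$
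Insert this in Lemma~\ref{onestep}. The prefactor is independent of $J$ and has $L^2$-norm at most $Ch$. The mean of the conditional variance given $J$ is at most the total variance, and $|\partial_rg|\le|\nabla g|_1$. Minkowski's inequality now gives \eqref{keyD}.

\subsection*{Proof of \eqref{keyP}}
By Lemma~\ref{onestep} and the bound $\Theta_r^{sy}\M\le C\te^{|y|/b}\Pi_r\M$, the $r$th summand is at most
\begin{equation}\label{summand}
C\sum_{\alpha=0,1}\E\Big[\te^{|\zeta^\alpha|/b}\,\sP^{(i,r]}\M\big|(\zeta^\alpha\cdot\partial_r)^3\sP^{(r,j]}\NN^2\Psi\big|\Big].
\end{equation}
Fix the value $y=\sigma U^\alpha$ of $\zeta^\alpha$. For $k\ge1$ let $E_k=\{r+2^{k-1},\dots,r+2^k-1\}$. Put $a_k=y\cdot\partial_{E_k}$ if $\max E_k\le j$, and $a_k=0$ otherwise. With $a_{-2}=a_{-1}=a_0=y\cdot\partial_r$ we have the telescoping identity
$$(y\cdot\partial_r)^3=\sum_{k=-2}^{\ell}a_{k+1}a_{k+2}(a_k-a_{k+3}).$$

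Put $g_n=|\nabla_n\Psi|$ for $n<j$ and $g_j=|\partial_j\Psi|$, so that $\sum_{n\le j}g_n\le|\nabla\Psi|_1$. For $l\le j$ we have $\partial_l=\sum_{l\le n<j}\nabla_n+\partial_j$. If $a_{k+3}\ne0$, the terms with $n\ge r+2^{k+3}$ therefore cancel in $a_k-a_{k+3}$. If $a_{k+3}=0$, then $j<r+2^{k+3}$. In both cases
$$|(a_k-a_{k+3})\Psi|\le|y|\sum_{n=r}^{j\wedge(r+2^{k+3})}g_n.$$

We remove each of $a_{k+1}$ and $a_{k+2}$ with one factor $\NN$. For a positive index we use \eqref{weight}, which is possible because the sets $E_k$ are disjoint. For a non-positive index we use $|\sigma\partial_r\NN|\le C\NN$. Since $\E[|\zeta^\alpha||U^\alpha|^2\te^{|\zeta^\alpha|/b}]\le Ch$, the value of \eqref{summand} at $x$ is at most
$$Ch\sum_{k=-2}^\ell2^{-k}\,\E\Big[w^2\sum_{n=r}^{j\wedge(r+2^{k+3})}g_n(x+\xi_{(i,j]}+\eta)\Big].$$
Here $\xi$ is the walk with parameter $\theta$, and $\eta$ is a sum of independent variables with laws $\M,\NN,\NN$. The variable $w$ is the maximum of $1$ and of the $O(N\ell)$ variables $|w_E|$ that occur as $r$ and $k$ vary.

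All terms are now evaluated at the same random point. When we sum over $r$, each $g_n$ occurs at most $2^{k+3}+1$ times for given $k$. The total is thus at most
$$Ch\ell\,\E\big[w^2|\nabla\Psi|_1(x+\xi_{(i,j]}+\eta)\big].$$
By \eqref{tail}, $\|w^2\|_2\le C\ell^2$. The Cauchy--Schwarz inequality gives \eqref{keyP}.\qed

\section{Proof of Proposition~\ref{time}}\label{appB}
Here the step of the walk is $L_\Delta$. Let $L'$ be an independent copy of $L$. For fixed $i$ write $\Theta^y=\Theta^y_{i+1}$ and $z_s=D_{\Delta-s}^{[i+1]}u_{i+1}$, and put
$$\mu_i(x)=\int_0^\Delta\E\big|\Theta^{L_s}z_s(x)-\Theta^{L'_s}z_s(x)\big|\td s.$$

\subsection*{The error of one step}
Fix $x$. Let $(Y,Z)$ solve the BSDE over the step $[t_i,t_{i+1}]$, translated to $[0,\Delta]$, with terminal value $\Theta^{L_\Delta}u_{i+1}(x)$. Then $Y_0=u_i(x)$. By Lemma~\ref{mild},
$$|Z_s|\le C,\qquad\sd(Y_s)\le C\sqrt\Delta,\qquad\E|Y_s-Y_0|\le C\e(1+\|x\|).$$
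Put $M=\int_0^\Delta\E|Z_s-z_0(x)|\td s$, and let $\Gamma$ be the integral of the driver over the step. Comparing the driver with its value at $(\E Y_s,z_0(x))$, and using that $Z$ is bounded, gives $\sd(\Gamma)\le C\Delta^{3/2}+C\sqrt{\Delta M}$.

By \eqref{rep}, $Z_s-\Theta^{L_{s-}}z_s(x)$ is the integrand in the martingale representation of $\Gamma$. Also $\E\Theta^{L_s}z_s=z_0$. Therefore
$$M\le\mu_i(x)+\sqrt\Delta\sd(\Gamma)\le\mu_i(x)+C\Delta^2+C\Delta\sqrt M,$$
and so $M\le2\mu_i(x)+C\Delta^2$. Since $z_0=\sD_0^{[i+1]}u_{i+1}$, the functions $u_i$ satisfy the equation for $u^0$ up to an error of at most
$$C\mu_i(x)+C\Delta\e(1+\|x\|).$$
We have $\e\le C\Delta^\gamma$. By Lemma~\ref{stable}(i) and \eqref{brackets}, it remains to show that $\br{\mu_i}\le C\Delta^\gamma\ell^3$.

\subsection*{Decomposition by jump size}
Let $R_k=2^k\Delta^{1/\beta}$, and let $k_*\le C\ell$ be the first index with $R_k\ge\Delta^{1/(2\beta)}$. Split $L$ into independent martingales. Class $0$ contains $W$ and the jumps of size at most $R_0$. For $1\le k\le k_*$, class $k$ contains the jumps with size in $(R_{k-1},R_k]$. A last class contains the remaining jumps. We pass from $L_s$ to $L'_s$ by replacing one class at a time.

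For the last class the compensators cancel, and we apply \eqref{modulus} to one jump at a time. Since $\nu(|x|>r)\le Cr^{-\beta}$ for $r\le1$, and $\beta\ge2/3$, this class contributes to $\br{\mu_i}$ at most
$$C\Delta\int_{|x|>R_{k_*}}V(|x|)^{1/2}\nu(\td x)\le C\ell\Delta R_{k_*}^{1-3\beta/2}\le C\ell\Delta^\gamma.$$

Replacing a class $k\le k_*$ changes the shift from $y$ to $y'$, where both have the law of $L_s$. If $b=C_0R_k$ with $C_0$ large, then
\begin{equation}\label{rare}
\E\big[\te^{2|y-y'|/b}\mathbf 1_{\{y\ne y'\}}\big]\le C\Delta R_k^{-\beta}.
\end{equation}
For $k=0$ this follows from Lemma~\ref{scale}(i), since $\Delta R_0^{-\beta}=1$. For $k\ge1$ it holds because $|y-y'|/R_k$ is bounded by a Poisson variable with mean at most $C\Delta R_k^{-\beta}\le C$.

Let $\eta$ have law $\M_b$ and put $\omega_s(x)=\E|z_s(x+\eta)-z_s(x)|$. Compare both $\Theta^yz_s(x)$ and $\Theta^{y'}z_s(x)$ with $\Theta^yz_s(x+\eta)$, and use \eqref{dom} for the second comparison. This gives
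$$|\Theta^yz_s-\Theta^{y'}z_s|\le\mathbf 1_{\{y\ne y'\}}\big(\Theta^y\omega_s+\te^{|y-y'|/b}\Theta^{y'}\omega_s\big).$$
By \eqref{rare} and the Cauchy--Schwarz inequality, class $k$ contributes to $\mu_i$ at most $C(\Delta R_k^{-\beta})^{1/2}\sqrt\Delta\,\varsigma_i$, where
$$\varsigma_i^2=\int_0^\Delta\E(\Theta^{L_s}\omega_s)^2\td s\le\E\Big[\big(\sd^{[i+1]}(u_{i+1}(\cdot+\eta)-u_{i+1})\big)^2\Big].$$
The last inequality follows from Jensen's inequality and the isometry in \eqref{rep}. By \eqref{translate} and \eqref{size}, $\br{\varsigma_i^2}^{1/2}\le CR_k\ell^2$. By \eqref{brackets}, class $k$ thus contributes to $\br{\mu_i}$ at most
$$C\sqrt\Delta\,R_k^{1-\beta/2}\ell^2\le C\Delta^\gamma\ell^2.$$
Summing over $k\le k_*$ completes the proof.\qed

\end{document}
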